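# A short proof of the smoothed lower bound for 3-FLIP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michel and Scott proved that the 3-FLIP algorithm for Max-Cut can take $2^{\Omega(\sqrt n)}$ steps on a graph with $O(n)$ vertices, even when the edge weights and the initial cut are uniformly random. We give a short, self-contained proof. The graph is a disjoint union of stars and single edges, and the long execution is a Fibonacci recursion. One second-moment estimate replaces Lueker's random subset sum theorem. Separately, we show that the exponent $\sqrt n$ is optimal.

## 1. Introduction

A *cut* of a graph with edge weights $X_{uv}$ is a map $\sigma\colon V\to\{-1,1\}$. Its *value* is the total weight of the edges whose ends have different signs. A step of the *$q$-FLIP algorithm* flips the signs of at most $q$ vertices and must strictly increase the value. An *execution* is a sequence of such improving steps that cannot be extended. Every improving sequence extends to an execution, since there are finitely many cuts.

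### Previous results

With randomly perturbed weights, 1-FLIP takes quasi-polynomially many steps on every graph [2, 5] and polynomially many on complete graphs [1]. A quasi-polynomial bound is also known for 2-FLIP on complete graphs [3].

In contrast, the main theorem of Michel and Scott [8, Theorem 1.1] gives graphs with $O(n)$ vertices with the following property. If the weights are uniform in an interval $[a,b]$ and the initial cut is uniformly random, then with high probability some execution of 3-FLIP from that cut takes $2^{\Omega(\sqrt n)}$ steps. Theirs is the only proof I know of. We prove their theorem in the following explicit form.

**Theorem 1.** *Let $G_k$ be the disjoint union of $k$ stars with $4k$ leaves each and a matching with $100k^2$ edges. Let $a<b$ be real numbers. Choose the edge weights independently and uniformly in $[a,b]$, and independently choose a uniformly random initial cut. With probability $1-e^{-\Omega(k)}$, some execution of 3-FLIP from this cut takes at least $2^{k/400-1}$ steps. The implied constant does not depend on $a$ or $b$.*

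The graph $G_k$ has at most $205k^2$ vertices, so $k=\lceil\sqrt n\rceil$ gives the full theorem of Michel and Scott.

### What is new

We keep the overall plan of [8]: first tune some non-adjacent vertices so that flipping them changes the cut value by geometrically decreasing amounts, and then run a counter on these vertices. All three ingredients of that proof are replaced.

1. **Every neighbour can be moved.** The proof in [8] uses trees of depth two, and only a random subset of each root's neighbours is available for tuning. The contribution of the others must be cancelled, which takes several concentration bounds, a parity argument and conditioning. We let the matching pay for moving the leaves. Every position of the leaves is then reachable, and there is nothing to cancel.

2. **No subset sum theorem is needed.** The proof in [8] uses a theorem of Lueker [7] to approximate every point of a long interval, with exponentially small error and failure probability. Lueker's proof uses martingales, and a more elementary proof of the subset sum version [4] takes several pages. Our counter runs on any subset of the stars, so we discard those that cannot be tuned. It is then enough to hit *one* short interval with *constant* probability. This follows from the second-moment method, whose use for random signed sums goes back to Karmarkar, Karp, Lueker and Odlyzko [6].

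3. **The counter is a one-line recursion.** The binary counter in [8] needs a second family of trees and a procedure for propagating resets. Ours needs neither.

Sections 2 and 3 contain the entire proof. They use only the Chebyshev, Cauchy–Schwarz and Chernoff inequalities, and the bound $\binom{2h}{h}\le 4^h/\sqrt h$.

Section 4 is independent of the proof. It gives a matching upper bound $2^{O(\sqrt n)}$ for all graphs, which to my knowledge is new.

## 2. Hitting one interval

Let $f_h$ be the density of the sum of $2h$ independent uniform variables on $[-\frac12,\frac12]$. We use the standard estimates

$$
f_h\le \frac{2}{\sqrt h}\ \text{ on }\mathbb R\quad(h\ge1),
\qquad
f_h\ge\frac1{3\sqrt h}\ \text{ on }[0,1]\quad(h\ge 576).
\tag{1}
$$

For completeness, here is a proof. Each summand is a fair choice of $\pm\frac14$ plus an independent uniform variable on $[-\frac14,\frac14]$. The sum of the $2h$ discrete parts and one continuous part has density at most $2\binom{2h}{h}4^{-h}\le 2/\sqrt h$. Adding the remaining independent parts preserves this bound.

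Next, $f_h$ is even and non-increasing on $[0,\infty)$, because averaging over $[x-\frac12,x+\frac12]$ preserves this pair of properties. The variance is $h/6$, so Chebyshev's inequality gives
$$\frac5{12}\le\int_0^{\sqrt h}f_h\le \frac2{\sqrt h}+\sqrt h\,f_h(1).$$
For $h\ge576$ we have $2/\sqrt h\le\frac1{12}$, and the lower bound follows.

**Lemma 2.** *Let $m\ge576$, and let $X_1,\dots,X_{2m}$ be independent and uniform on an interval of length $1$. Let $I\subseteq(0,1]$ be an interval of length $\varepsilon\ge 3\sqrt m\,2^{-m}$. With probability at least $1/145$, some signed sum $\pm X_1\pm\dots\pm X_{2m}$ lies in $I$.*

*Proof.* Put $Y_j=X_{2j}-X_{2j-1}$. Any signed sum of $h$ distinct $Y_j$ has density $f_h$. For $s\in\{-1,1\}^m$ put $S_s=\sum_j s_jY_j$, and let $N$ be the number of $s$ with $S_s\in I$. By (1),
$$\mathbb E N\ \ge\ \frac{2^m\varepsilon}{3\sqrt m}\ \ge\ 1 .$$

Suppose that $s$ and $t$ differ in exactly $h\ge1$ positions. If $h=m$, then $S_t=-S_s$, so the two sums cannot both lie in $I$. If $h<m$, then $(S_s+S_t)/2$ and $(S_s-S_t)/2$ are independent, with densities $f_{m-h}$ and $f_h$. When $S_s,S_t\in I$, the first lies in $I$ and the second lies in $[-\varepsilon/2,\varepsilon/2]$. Hence
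$$
\mathbb P(S_s,S_t\in I)\le\frac{4\varepsilon^2}{\sqrt{h(m-h)}}\le 2\varepsilon^2\Big(\frac1h+\frac1{m-h}\Big).
$$
Sum over all $s\ne t$, using the symmetry $h\leftrightarrow m-h$ and the inequality $\frac1h\binom mh\le\frac2{m+1}\binom{m+1}{h+1}$. This gives
$$
\mathbb E[N(N-1)]\le 2^m\cdot4\varepsilon^2\sum_{h=1}^{m-1}\frac1h\binom mh\le\frac{16\cdot4^m\varepsilon^2}{m}\le144\,(\mathbb EN)^2 .
$$
Since $\mathbb EN\ge1$, we get $\mathbb E[N^2]\le145\,(\mathbb EN)^2$. By Cauchy–Schwarz, $\mathbb P(N>0)\ge(\mathbb EN)^2/\mathbb E[N^2]\ge1/145$. ∎

## 3. Proof of Theorem 1

The *gain* of a vertex $u$ in a cut $\sigma$ is the change in value caused by flipping $u$, namely
$$\sum_{v\sim u}\sigma(u)\sigma(v)X_{uv}.$$
Flipping a set of pairwise non-adjacent vertices changes the value by the sum of their gains.

We may assume that $k$ is large. Rescale the weights so that $b-a=1$, and then put $M=\max(|a|,|b|)$.

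### The random event

For $1\le i\le k$, call the $i$-th star *good* if some signed sum of its $4k$ weights lies in
$$I_i=[3^{-i},\,2\cdot3^{-i}].$$
For large $k$ we have $3^{-k}\ge3\sqrt{2k}\,4^{-k}$, so Lemma 2 applies with $m=2k$. Thus the stars are good independently, each with probability at least $1/145$.

Fix one end of each matching edge, and call it *fuel* if its initial gain exceeds $M/2$. This gain is the weight of the edge times an independent fair sign. At least a quarter of the interval $[a,b]$ lies outside $[-M/2,M/2]$, because $[a,b]$ has length at most $2M$ and has $M$ or $-M$ as an endpoint. So these $100k^2$ vertices are fuel independently, each with probability at least $1/8$.

By Chernoff's bound, with probability $1-e^{-\Omega(k)}$ there are $r\ge k/200$ good stars and at least $8k^2$ fuel vertices. Assume that this happens. The rest of the proof is deterministic.

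### Tuning

From each good star choose a signed sum lying in its interval. List these sums as $0<g_1<\dots<g_r$, and let $u_1,\dots,u_r$ be the corresponding centres. If $j\ge3$ and $g_j\in I_i$, then
$$
g_{j-1}+g_{j-2}\le2\cdot3^{-i-1}+2\cdot3^{-i-2}<3^{-i}\le g_j. \tag{2}
$$

A leaf of a star always has gain at least $-M$. Flipping it together with two unused fuel vertices is therefore an improving step. The stars have $4k^2$ leaves in total, so there is enough fuel to put every leaf on whichever side we wish. In this way we can make the gain of each centre equal to any signed sum of the weights of its star.

Do this so that $u_r$ has gain $g_r$ and $u_j$ has gain $-g_j$ for all $j<r$.

### Counting

From now on we flip only centres. Flipping a centre negates its own gain and does not affect the gains of the other centres. Define sequences of steps by
$$
L_1=\{u_1\},\qquad L_2=\{u_2\},\qquad
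L_j=\{u_j,u_{j-1},u_{j-2}\},\ L_{j-2},\ L_{j-1}\quad(j\ge3).
$$

**Claim.** *If $u_j$ has positive gain and $u_1,\dots,u_{j-1}$ have negative gain, then $L_j$ is improving, and its net effect is to flip $u_j$ alone.*

This is clear for $j\le2$. For $j\ge3$, the first step changes the value by $g_j-g_{j-1}-g_{j-2}$, which is positive by (2). It also makes the gains of $u_{j-2}$ and $u_{j-1}$ positive. By induction, $L_{j-2}$ is now improving and flips $u_{j-2}$ back. Then, again by induction, $L_{j-1}$ is improving and flips $u_{j-1}$ back. This proves the claim.

So $L_r$ is improving from the tuned cut. Since $|L_1|=|L_2|=1$ and $|L_j|=1+|L_{j-2}|+|L_{j-1}|$, we have
$$|L_r|\ge2^{r/2-1}\ge2^{k/400-1}.$$
Perform the tuning steps, then $L_r$, and extend the result to an execution. This proves Theorem 1. ∎

## 4. The exponent is optimal

**Theorem 3.** *Let $G$ be a graph with $n$ vertices. Suppose that its edge weights are independent, lie in $[-1,1]$, and have densities at most $\phi$, where $\phi\ge\frac12$. Let $q\ge1$ and $r=\lceil\sqrt n\rceil$. With probability at least $1-2^{-r}$, every execution of $q$-FLIP, from every initial cut, takes at most $2\phi\,n^{q+2}\,8^{r}$ steps.*

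The proof uses the rank method of Etscheid and Röglin [5], together with a count of the $0/1$ points in an affine subspace.

*Proof.* Represent a cut by the indicator vector $x\in\{0,1\}^E$ of its crossing edges, so that its value is $\langle X,x\rangle$. Call $x'-x$ the *difference* of a step from $x$ to $x'$. Flipping a set of vertices toggles the edges with exactly one end in that set. So at most $n^q$ differences are possible from a given $x$, whatever the weights.

An affine subspace of dimension $j$ contains at most $2^j$ points of $\{0,1\}^E$, because some $j$ coordinates determine its points.

Consider a block of $2^r$ consecutive improving steps starting at $x_0$. It visits more than $2^r$ distinct points, so its differences span a space of dimension greater than $r$. Let $d_1,\dots,d_r$ be the first $r$ differences that are not in the span of the preceding ones. The step giving $d_j$ starts at a $0/1$ point of
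$$x_0+\operatorname{span}(d_1,\dots,d_{j-1}).$$
Given $x_0,d_1,\dots,d_{j-1}$, there are therefore at most $2^rn^q$ choices for $d_j$. There are at most $2^n$ choices for $x_0$. Hence $(d_1,\dots,d_r)$ belongs to a family of at most
$$2^n(2^rn^q)^r\le(4^rn^q)^r$$
linearly independent tuples, and this family does not depend on the weights.

Fix one such tuple. Choose $r$ coordinates on which it forms a non-singular matrix, and condition on the weights in all other coordinates. The determinant is a non-zero integer, so the vector $(\langle X,d_j\rangle)_{j\le r}$ has density at most $\phi^r$. It therefore lies in $(0,\varepsilon]^r$ with probability at most $(\phi\varepsilon)^r$.

Take $\varepsilon=1/(2\phi\,4^rn^q)$. By the union bound, with probability at least $1-2^{-r}$, every block of $2^r$ improving steps increases the value by more than $\varepsilon$. Any two cut values differ by at most $n^2/2$. So every execution has at most
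$$2^r\Big(\frac{n^2}{2\varepsilon}+1\Big)\le2\phi\,n^{q+2}\,8^r$$
steps. ∎

Uniform weights in $[a,b]$ satisfy the hypothesis after rescaling, with $\phi=\max(|a|,|b|)/(b-a)$. Also, every step of 3-FLIP is a step of $q$-FLIP for $q\ge3$. Thus, for fixed $a<b$ and fixed $q\ge3$, the longest execution of $q$-FLIP on the worst $n$-vertex graph has length $2^{\Theta(\sqrt n)}$ with high probability.
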